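# RADIATIVE CORRECTIONS TO $\pi_{l2}$ AND $K_{l2}$ DECAYS BEYOND THE LEADING LOGARITHMS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the Standard Model prediction for the ratios $R_\pi$ and $R_K$ of electronic to muonic decay rates beyond the leading logarithms of $m_\mu/m_e$. Hadronic structure included, the inclusive rates depend on the electron mass only through the running mass and the running coupling. This fixes the next-to-leading logarithms to all orders in $\alpha$. We also calculate the non-logarithmic electron-loop term of order $\alpha^2$ for the pion. The correction to $R_\pi$ beyond order $\alpha$ becomes $(6.23\pm0.15)\cdot10^{-4}$, where $(5.5\pm0.3)\cdot10^{-4}$ has been used so far. With lattice input for virtual photons and measured form factors for real photons, we find $R_\pi=(1.23529\pm0.00006)\cdot10^{-4}$. For the kaon the new terms nearly cancel, and $R_K=(2.47660\pm0.00031)\cdot10^{-5}$.

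## 1 – Introduction

### 1.1 Why go beyond the leading logarithms?

For a meson $P=\pi,K$ of mass $M$, the ratio $R_P=\Gamma(P\to e\nu)/\Gamma(P\to\mu\nu)$ tests lepton universality. At lowest order it equals

$$
R^{(0)}=\frac{m_e^2}{m_\mu^2}\left(\frac{M^2-m_e^2}{M^2-m_\mu^2}\right)^2 . \tag{1}
$$

We use the notation

$$
a=\frac{\alpha}{\pi},\qquad L=\ln\frac{m_\mu^2}{m_e^2}=10.6632,\qquad z=\frac{m_\mu^2}{M^2},\qquad \epsilon=1-z .
$$

Existing predictions contain the full correction of order $a$ and the leading logarithms $a^nL^n$. The first omitted term is a multiple of $a^2L=0.58\cdot10^{-4}$. Its coefficient is needed for any test at the level of $10^{-4}$.

### 1.2 Status of the Measurements

The world averages are $R_\pi=1.2327(23)\cdot10^{-4}$ and $R_K=2.488(9)\cdot10^{-5}$ [1]. The PIONEER experiment [2] is designed to measure $R_\pi$ with a relative error of $10^{-4}$.

### 1.3 Theory

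The order $\alpha$ correction for a point meson is due to Berman and Kinoshita [3]. Marciano and Sirlin showed that hadronic structure leaves its logarithm unchanged [4]. They later summed the leading logarithms with the renormalization group, which gives an enhancement of $0.055\%$ [5].

Subsequent work concentrated on the structure dependent terms of order $\alpha$:

| Method | $10^4R_\pi$ | $10^5R_K$ |
|---|---|---|
| Vector meson model, Finkemeier [6] | 1.2354(2) | 2.472(1) |
| Chiral perturbation theory, Cirigliano and Rosell [7] | 1.2352(1) | 2.477(1) |
| Lattice QCD, Boyle et al. [8] | 1.23516(10) | 2.47661(31) |

All three take the higher orders from [5]. The most precise one [8] assigns them an error of $0.003\%$, based partly on the difference between one-loop and two-loop running.

Here we calculate the next-to-leading logarithms. For the pion, the $a^2L$ term is more than three times that error. We also calculate part of the constant of order $a^2$. Finally, we use data to reduce the largest error of [8], which comes from real photon emission.

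The tools are known from other processes. Running masses absorb the mass logarithms in Higgs decay [9], and the running coupling does so in muon decay [10]. Small-mass effects in inclusive decays of a heavy particle are described by local operators [11].

## 2 – The Calculation

### 2.1 General Structure

The rates $\Gamma_e$ and $\Gamma_\mu$ include any number of photons and $e^+e^-$ pairs, but no hadrons. The kaon convention is discussed in Sec. 2.4. Bars denote $\overline{\rm MS}$ quantities.

We first show that, order by order in $\alpha$,

$$
\Gamma_e=\Gamma_*\left[\bar m_e^2\,H_e+S\right],\qquad
\Gamma_\mu=\Gamma_*\,\bar m_\mu^2\,\epsilon^2H_\mu . \tag{2}
$$

Here $\Gamma_*$ is common to both leptons and contains the electroweak short distance factor. The series $H_l=1+O(\bar a)$ and $S=O(\bar a)$ have coefficients independent of $m_e$. Equation (2) holds up to relative corrections of order $m_e^2/M^2$ and $a^2m_e/(M-m_\mu)$, times logarithms.

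The derivation is an expansion by regions [12], with the hadronic scales, $m_\mu$ and $M-m_\mu$ all counted as hard.

**(i) Regions.** The rate is the absorptive part of the forward amplitude $P\to P$ with an internal $\nu_l$ line. Terms that are not analytic at $m_e=0$ come from pinch surfaces, and these correspond to classically allowed processes.

Energetic particles produced by a meson at rest fly apart and cannot meet again to form the final meson. The forward amplitude therefore has no collinear region, although its individual cuts do. Besides the hard region, there is only a soft one with momenta of order $m_e$.

Cuts through hadrons belong to other decay modes and are dropped. They are distinguished by hard massive lines, so dropping them changes the hard coefficients but not the list of regions.

**(ii) Operators.** The hard subgraphs are Taylor expanded in $m_e$ and in the soft momenta. This gives

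$$
\Gamma_l=\sum_i C_i(\bar m_e,\bar a)\,\langle P|O_i|P\rangle ,
$$

where the $O_i$ are local, gauge invariant and bilinear in a static meson field $h$. The $C_i$ are power series in $\bar m_e$. They contain no $\ln m_e$, because no subtraction at the scale $m_e$ enters a hard graph.

**(iii) The leading operator.** The operator $h^\dagger h$ counts mesons, so its matrix element is exactly one. The substitution $e_R\to-e_R$ reverses the sign of the electron mass and leaves all vertices unchanged. The coefficient of $h^\dagger h$ is therefore even in $\bar m_e$.

Its first two terms give (2). In the electron channel the mass independent term $S$ vanishes at $\bar a=0$ by helicity conservation.

**(iv) The other operators.** An operator with $k$ additional mass dimensions has a matrix element of order $m_e^k$.

- For $k=1,2$ there are no electron fields. The scale $m_e$ enters only through an electron loop on a photon line, which costs $a^2$.
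- The operator $h^\dagger h\,\bar ee$ has $k=3$ and a coefficient odd in $\bar m_e$. It contributes at order $m_e^4$, as do operators with $k\ge4$.
- The operators with an electron current have no absorptive part at tree level, and their matrix elements require a photon. They contribute at order $a^2m_e^3$.

These are the corrections stated after (2). We keep the tree-level factor $(1-m_e^2/M^2)^2$. What is left changes $R_P$ by a relative amount of about $10^{-6}$.

Dividing the two rates and choosing the renormalization scale $\mu=m_\mu$, we obtain

$$
\boxed{\;R_P=R^{(0)}\Big[\,\mathcal K\,\big(1+\bar a\,\delta_1+\bar a^2\delta_2+\dots\big)+\bar a\,s_1+\bar a^2s_2+\dots\Big]\;} \tag{3}
$$

with

$$
\mathcal K=\left(\frac{\bar m_e/m_e}{\bar m_\mu/m_\mu}\right)^2 .
$$

The $\delta_n$ and the products $R^{(0)}s_n$ do not depend on $m_e$. All logarithms of $m_e$ reside in $\mathcal K$ and $\bar a=\bar a(m_\mu)$.

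Comparison with the order $\alpha$ result gives

$$
\delta_1=\delta_1^{\rm pt}+\frac{\delta_{\rm vir}+\delta_{\rm INT}}{a},\qquad s_1=\frac{\delta_{\rm SD}}{a}. \tag{4}
$$

Here $\delta_{\rm vir}$ is the structure dependent virtual correction to $R_P$. The term $\delta_{\rm SD}$ is the squared structure dependent emission amplitude, and $\delta_{\rm INT}$ is its interference with bremsstrahlung. The point meson term [3] is $\delta_1^{\rm pt}=G(0)-G(z)$, where

$$
G(z)=\frac{13-19z}{8\epsilon}-\frac{8-5z}{4\epsilon^2}\,z\ln z-\Big(2+\frac{1+z}{\epsilon}\ln z\Big)\ln\epsilon-2\,\frac{1+z}{\epsilon}\,{\rm Li}_2(\epsilon). \tag{5}
$$

### 2.2 Long Distance Part

The factor $\mathcal K$ is a pure QED quantity. Between $m_e$ and $m_\mu$ the evolution equations are [13]

$$
\frac{d\bar a}{d\ln\mu^2}=\frac{\bar a^2}{3}+\frac{\bar a^3}{4},\qquad
\frac{d\ln\bar m_e}{d\ln\mu^2}=-\frac34\,\bar a+\frac{11}{96}\,\bar a^2 ,
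$$

with $\bar a(m_e)=a+O(a^3)$. Integration gives

$$
\frac1{\bar a}=\frac1a-\frac L3-\frac34\ln\frac{\bar a}{a},\qquad
\ln\frac{\bar m_e(m_\mu)}{\bar m_e(m_e)}=-\frac94\ln\frac{\bar a}{a}+\frac{65}{32}(\bar a-a). \tag{6}
$$

For a lepton of pole mass $m$ with $N_L$ lighter leptons [13],

$$
\frac{\bar m(m)}{m}=1-\bar a(m)+\bar a^2(m)\Big[c+N_L\Big(\frac{71}{96}+\frac{\pi^2}{12}\Big)\Big].
$$

The constant $c$ is the same for the electron ($N_L=0$) and the muon ($N_L=1$), so it cancels in $\mathcal K$ at this order. Including the muon as an active flavour at $\mu=m_\mu$ multiplies $\bar m_e$ by $1-\frac{89}{288}\bar a^2$ [14]. Loops of heavier particles are left in $\delta_2$.

Collecting these factors,

$$
\boxed{\;\ln\mathcal K=-\frac92\ln\frac{\bar a}{a}+\frac{97}{16}(\bar a-a)-\Big(\frac{151}{72}+\frac{\pi^2}{6}\Big)\bar a^2+O(a^3L)\;} \tag{7}
$$

Equations (3), (6) and (7) contain all terms $a^nL^n$ and $a^nL^{n-1}$. With one-loop running, the first term of (7) is the result of [5]. Through second order,

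$$
\begin{aligned}
\frac{R_P}{R^{(0)}}={}&1+a\Big[-\frac32L+\delta_1+s_1\Big]\\
&+a^2\Big[\frac78L^2+\Big(\frac{43}{48}-\frac76\,\delta_1+\frac13\,s_1\Big)L-\frac{151}{72}-\frac{\pi^2}{6}+\delta_2+s_2\Big].
\end{aligned}\tag{8}
$$

The coefficient of $a^2L$ thus requires no hadronic information beyond order $\alpha$.

### 2.3 Short Distance Part

We now calculate $\delta_2^{\,e}$, the part of $\delta_2$ with an electron loop on the photon line, for a point meson. It includes real pairs.

By the lepton equation of motion, the weak vertex of a point meson is equivalent to a Yukawa vertex proportional to the bare lepton mass. The ratio of bare masses equals $\bar m_e/\bar m_\mu$. Hence $H_e/H_\mu$ follows from comparing a massless and a massive lepton at equal bare Yukawa coupling.

**Method.** We set $M=1$. Following [15], we multiply the photon propagator by $(-k^2)^{-u}$, which regulates all divergences. We write the relative one-loop correction to the rate as $\frac a4\,g(z,u)$, omitting the lepton independent wave function factor of the meson. We will find

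$$
g(z,u)=\frac3u+g_0(z)+u\,g_1(z)+O(u^2).
$$

A massless electron loop inserts the factor $\frac{\bar a}{3}\big[\ln(-k^2/\mu^2)-\frac53\big]$, and $\ln(-k^2)$ is generated by $-\partial_u$. The difference $g(0,u)-g(z,u)$ is finite at $u=0$. At $\mu=m_\mu$ we therefore have

$$
\delta_1^{\rm pt}=\frac{g_0(0)-g_0(z)}{4},\qquad
\delta_2^{\,e}=\frac{g_1(z)-g_1(0)}{12}-\frac13\Big(\frac53+\ln z\Big)\delta_1^{\rm pt}. \tag{9}
$$

**The forward amplitude.** Let $p$ and $q$ be the meson and neutrino momenta. Put $l=p-q$ and $\sigma=l^2-z$. The rate is proportional to

$$
-\frac1\pi\int^{\epsilon}d\sigma\,(\epsilon-\sigma)\,{\rm Im}\,T(\sigma),
$$

and the Born term $T=(\epsilon-\sigma)/(\sigma+i0)$ gives $\epsilon^2$. Define

$$
\langle X\rangle=\int\frac{d^4k}{i\pi^2}\,\frac{(-k^2)^{-u}}{k^2}\,X,\qquad D_P=k^2+2k\!\cdot\! p,\qquad D_l=(l+k)^2-z .
$$

The traces reduce with the identities $2q\cdot(l+k)=\epsilon+D_P-D_l$ and $(2p+k)^2=4+2D_P-k^2$. Dropping terms without a discontinuity, the coefficient of $a/4$ in $T$ is

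$$
\begin{aligned}
T_1={}&\frac{\epsilon-\sigma}{\sigma^2}\Big[(2z+\sigma)B+2z\,(A-A_0-B_0)\Big]\\
&+\frac2\sigma\Big\langle\frac{2-\sigma}{D_l}-\frac{1+z}{D_P}+\frac{(1+z)(2\epsilon-\sigma)}{D_PD_l}\Big\rangle\\
&+\Big\langle\frac{(\epsilon+D_P)(4+2D_P-k^2)}{D_P^2D_l}\Big\rangle .
\end{aligned}\tag{10}
$$

The three lines come from the lepton self-energy, the two vertex graphs and the photon joining the two meson legs. The self-energy functions are $A=4\langle1/D_l\rangle$ and $B\,l^\nu=-2\langle(l+k)^\nu/D_l\rangle$. The subscript $0$ means $\sigma=0$.

Give the photon the Feynman parameter $1/(1+\xi)$. Each integral then takes the form

$$
\frac1u\int_0^\infty d\xi\,(-\lambda^2)^{-u}\,w(\xi),\qquad \lambda^2=\frac{\xi(\sigma-\xi z)}{1+\xi},
$$

up to terms without a cut, with the following weights:

| | $\langle1/D_l\rangle$ | $B$ | $\langle1/D_PD_l\rangle$ | $\langle1/D_P^2D_l\rangle$ |
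|---|---|---|---|---|
| $w$ | $\dfrac1{(1+\xi)^2}$ | $\dfrac{-2}{(1+\xi)^3}$ | $\dfrac{-1}{(1+\xi)(\xi\epsilon+\sigma)}$ | $\dfrac1{(\xi\epsilon+\sigma)^2}$ |

We split $g=V+W$ into the contributions of the pole at $\sigma=0$ and of the cut.

**The pole.** Let $N=\Gamma(1+u)\Gamma(1-2u)/\Gamma(1-u)=1+2\zeta_2u^2+2\zeta_3u^3+\dots$. The on-shell integrals are

$$
\Big\langle\frac1{D_P}\Big\rangle=z^{u}\Big\langle\frac1{D_l}\Big\rangle_0=\frac{N}{u(1-u)},\qquad
\Big\langle\frac1{D_PD_l}\Big\rangle_0=\frac{N(z^{-u}-1)}{2u^2\epsilon}.
$$

Adding the residue of the first line of (10), we find

$$
V=N\left[-\frac{6(1+u)\,z^{-u}}{u(2-u)}+\frac{2(2z^{-u}-1-z)}{\epsilon\,u(1-u)}+\frac{2(1+z)(z^{-u}-1)}{\epsilon\,u^2}\right]. \tag{11}
$$

**The cut.** Taking $-\frac1\pi{\rm Im}$ replaces $(-\lambda^2)^{-u}/u$ by $-\kappa\,\lambda^{-2u}\,\theta(\lambda^2)$, with $\kappa=\sin(\pi u)/(\pi u)$. A numerator $-k^2$ shifts $u$ to $u-1$, which amounts to a factor $u\lambda^2/(1-u)$.

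We substitute $\sigma=\epsilon t$ and $\xi=\epsilon tx/(1-\epsilon x)$, and write $\tau=1-t$ and $d=1-\epsilon\tau x$. The terms of (10) then combine into

$$
W=\kappa\int_0^1\!dt\int_0^1\!dx\;\lambda^{-2u}\,\tau^2\left[\frac{\epsilon^2x(1-x)}{d^2}\Big(\frac{4\tau}{t}-\frac{ut}{1-u}\Big)+\frac{2\epsilon\,[1-(1+z)x]}{d^3}\right], \tag{12}
$$

where

$$
\lambda^2=\frac{\epsilon^2t^2x(1-x)}{(1-\epsilon x)\,d}.
$$

Equations (9), (11) and (12) give $\delta_2^{\,e}$ for any $z$.

**Electron channel.** For $u<0$ we may set $z=0$. With $\rho=\xi/(1+\xi)$ and $\eta=t+\rho\tau$, Eq. (12) becomes

$$
W=\Big\{\frac4{t\eta}+\frac4\eta-\frac4{\eta^2}-\frac{2(1+\eta)}{t}-\frac{u}{1-u}\,\frac{\rho t(1-\eta)}{\eta^2}\Big\},
$$

where $\{X\}=\kappa\int_0^1dt\int_0^1d\rho\,(\rho t)^{-u}\,\tau X$.

In the first three terms we write the $\rho$ integral as $\int_0^\infty-\int_1^\infty$. The first part gives Beta functions, and the second is expanded in $u$. The fourth term is elementary, and the last follows by expanding $\eta^{-2}$ in powers of $1-\eta=(1-\rho)\tau$. To the required order,

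$$
\begin{aligned}
&\Big\{\frac1{t\eta}\Big\}=\frac1{2u^2}-\zeta_2-2\zeta_3u, &&\Big\{\frac1\eta\Big\}=1+(2+\zeta_2)u,\\
&\Big\{\frac1{\eta^2}\Big\}=-\frac1{2u}-1-u, &&\Big\{\frac{1+\eta}{t}\Big\}=-\frac3{2u}-\frac52-\Big(\frac{25}8-\frac32\zeta_2\Big)u,\\
&\Big\{\frac{\rho t(1-\eta)}{\eta^2}\Big\}=2\zeta_2-\frac{13}4 .
\end{aligned}
$$

Adding $V=-2N/u^2-2N/[u(1-u)]$, we obtain

$$
g_0(0)=11-8\zeta_2,\qquad g_1(0)=\frac{39}2-5\zeta_2-12\zeta_3=-3.149 . \tag{13}
$$

**Muon channel.** For the pion $\epsilon=0.42691$, and we expand (12) in $\epsilon$. Every term is a product of two Beta functions. The result is $W=N^{-1}\epsilon^{-2u}\sum_{n\ge2}r_n\epsilon^n$, with

$$
\begin{aligned}
r_2&=-\frac1{3u}-\frac{61}{36}-\frac{211}{36}\,u,\\
r_3&=-\frac1{3u}-\frac{68}{45}-\frac{2951}{600}\,u,\\
r_4&=-\frac3{10u}-\frac{129}{100}-\frac{24739}{6000}\,u .
\end{aligned}\tag{14}
$$

There are two checks. First, the poles of (11) and (14) add up to $3/u$, as in the massless case. Second, the finite terms give

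$$
\delta_1^{\rm pt}=\frac{19}8-\frac{\pi^2}3-\frac\epsilon4+\frac{31}{144}\epsilon^2+\frac{61}{360}\epsilon^3+\frac{49}{400}\epsilon^4-\Big(\frac{\epsilon^2}6+\frac{\epsilon^3}6+\frac{3\epsilon^4}{20}\Big)\ln\epsilon+\dots ,
$$

which agrees term by term with the expansion of Kinoshita's result (5).

For the pion, the coefficient of $u$ in $V$ is $13.868$. The terms $n=2,3,4$ of $W$ contribute $-1.482$, $-0.535$ and $-0.192$. Continuing them geometrically, we estimate the remainder as $-0.12(2)$. Thus $g_1(z)=11.54(2)$. With $\delta_1^{\rm pt}=-0.9194$, Eq. (9) gives

$$
\delta_2^{\,e}(\pi)=1.56\pm0.01 . \tag{15}
$$

### 2.4 Real Photons

For the pion all radiation is included. The lattice result is $\delta_{\rm SD}+\delta_{\rm INT}=0.617(88)\cdot10^{-3}$ [8], and it dominates the error there. The measured form factors of $\pi\to e\nu\gamma$ give a more precise value.

Let $y=2E_\gamma/M$, $r=m_e^2/M^2$ and $f=130.2$ MeV. Integrating the standard distributions [16] over the electron energy gives

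$$
\begin{aligned}
\frac{d\delta_{\rm SD}}{dy}&=\frac a3\Big(\frac{M^2}{2fm_e}\Big)^2y^3(1-y)\,(F_V^2+F_A^2),\\
\frac{d\delta_{\rm INT}}{dy}&=-\frac a2\,\frac Mf\Big[(F_V-F_A)\,y^2\Big(\ln\frac{1-y}{r}-1\Big)-F_A\,y(1-y)\Big].
\end{aligned}\tag{16}
$$

The corresponding terms in the muon channel are below $10^{-7}$. The $\ln r$ in (16) cancels against the virtual correction given in Eqs. (55) and (56) of the second paper in [7], as (2) requires.

PIBETA [17] finds $F_A=0.0119(1)$ for the value $F_V=0.0259(9)$ implied by the $\pi^0$ lifetime. The data mainly fix the sum $F_V+F_A$. We multiply $F_V$ by $1+b(1-y)$ with $b=0.04(4)$. This is compatible with vector dominance, $b=0.03$, and with the measured $b=0.10(6)$. Then

$$
\delta_{\rm SD}=0.689\cdot10^{-3},\qquad\delta_{\rm INT}=-0.047\cdot10^{-3}.
$$

The errors on the sum, in units of $10^{-5}$, are:

- $1.6$ from $F_V$ at fixed $F_V+F_A$;
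- $1.4$ from the slope $b$;
- $3.4$ from the radiative corrections in the experimental fit, for which we allow $2aL\approx5\%$ of $\delta_{\rm SD}$.

The result agrees with the lattice value:

$$
\delta_{\rm SD}+\delta_{\rm INT}=0.642(40)\cdot10^{-3}. \tag{17}
$$

For the kaon, structure dependent emission is conventionally excluded [7, 8]. This prescription is unambiguous only at order $\alpha$. We extend it by omitting $\delta_{\rm SD}$ and $\delta_{\rm INT}$ from (4) and dropping all $s_n$.

One could instead subtract the interference at lowest order only. With chiral form factors $\delta_{\rm INT}\approx-7\cdot10^{-4}$, so the two choices differ by $(1-\mathcal K\bar a/a)\,|\delta_{\rm INT}|\approx2\cdot10^{-5}$. We include this difference in the error.

## 3 – Numerical Results

### 3.1 The correction beyond order $\alpha$

From (6) and (7),

$$
a=2.322819\cdot10^{-3},\qquad\bar a=2.342191\cdot10^{-3},\qquad\mathcal K=0.963410 .
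$$

We take $\delta_{\rm vir}$ from [8] and the masses from [1]. The inputs to (3) are:

| | $\pi$ | $K$ |
|---|---|---|
| $R^{(0)}$ | $1.283346\cdot10^{-4}$ | $2.568963\cdot10^{-5}$ |
| $\delta_1^{\rm pt}$ | $-0.9194$ | $-0.3033$ |
| $10^3\,\delta_{\rm vir}$ | $0.579(25)$ | $1.359(116)$ |
| $\delta_1$ | $-0.6905$ | $0.2818$ |
| $s_1$ | $0.2966$ | excluded |

Let $\Delta$ be the sum of all terms of $R_P/R^{(0)}$ beyond order $\alpha$. In units of $10^{-4}$, it is made up as follows:

| Contribution | $\pi$ | $K$ |
|---|---|---|
| Leading logarithms, all orders | $5.33$ | $5.33$ |
| $a^2L$ | $1.04$ | $0.33$ |
| $a^2$, calculated part | $-0.12$ | $-0.20$ |
| Subleading terms at order $a^3$ and beyond | $-0.02$ | $-0.01$ |
| **Total $\Delta$** | $\mathbf{6.23(15)}$ | $\mathbf{5.45(28)}$ |

The first row is slightly below the familiar $5.5$ because that number is defined as a factor multiplying $1-\frac32aL$.

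The errors are estimates of the constants that we have not calculated.

- For the pion, the rest of the point meson $\delta_2$ consists of two-photon graphs, identical-electron interference, and muon and hadron loops. We allow $\pm2$, which exceeds both (15) and $(\delta_1^{\rm pt})^2$. This gives $1.1\cdot10^{-5}$.
- For the kaon, we allow $\pm2$ for the whole point meson $\delta_2$, which vanishes as $z\to0$.
- To each hadronic term of order $\alpha$ we assign a relative correction of $\pm5a$. This gives $1.0\cdot10^{-5}$ for the pion and $1.6\cdot10^{-5}$ for the kaon.

The kaon error also contains the convention dependence from Sec. 2.4.

### 3.2 The ratios $R_\pi$ and $R_K$

To isolate the effect of the new QED terms, we first take all hadronic input from [8], using (16) only to split the real emission term. This gives

$$
R_\pi=1.23526\,(9)_{\rm stat}(2)_{\rm syst}(2)_{\alpha^2}\cdot10^{-4},
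$$

compared with $1.23516\cdot10^{-4}$ in [8]. The shift is about as large as the total error quoted there.

Using (17) for the real photons, we obtain our final value

$$
R_\pi=1.23529\,(3)_{\rm vir}(5)_{\rm real}(2)_{\alpha^2}(1)_{M}\cdot10^{-4}, \tag{18}
$$

where the last error comes from the pion mass. For the kaon,

$$
R_K=2.47660\,(26)_{\rm stat}(15)_{\rm syst}(7)_{\alpha^2}\cdot10^{-5}. \tag{19}
$$

Here the new terms happen to nearly cancel. We confirm the value of [8] at next-to-leading logarithmic accuracy but do not reduce its error, which is dominated by the lattice input.

## 4 – Summary

Equations (3), (6) and (7) give $R_\pi$ and $R_K$ with all leading and next-to-leading logarithms of $m_\mu/m_e$, including hadronic structure. At order $\alpha^2$ we have also obtained the constant in the mass factor and, for the pion, the electron-loop term (15). The remaining constant of order $\alpha^2$ is estimated, not calculated. Our predictions are

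$$
\begin{aligned}
R_\pi&=(1.23529\pm0.00006)\cdot10^{-4},\\
R_K&=(2.47660\pm0.00031)\cdot10^{-5}.
\end{aligned}
$$

The value of $R_\pi$ lies a relative $1.0\cdot10^{-4}$ above the best previous prediction, which is the precision PIONEER aims for. Its error is reduced from $8\cdot10^{-5}$ to $5\cdot10^{-5}$ in relative terms.
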